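\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Simple Communication:\\ Linear, Collinear, and Generically Binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An expert reports a multidimensional state to a like-minded decision-maker through a one-dimensional score. Bizzotto and Hancart show that under quadratic loss every equilibrium score is a linear index, possibly coarsened. We show that the coarsening is almost always extreme: after an arbitrarily small random perturbation of any prior, every informative equilibrium score is equivalent to a single threshold. We also determine, among all convex losses, exactly where their theorem holds. Scores are linear up to coarsening for all priors if and only if the loss is a function of a quadratic form. Actions are collinear for a larger class of losses, which we characterize and which contains all smooth norms. Among strictly quasiconvex losses with a nondegenerate minimum, we characterize those that make communication generically binary.
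\end{abstract}

\section{Introduction}

A weather service that tracks a storm knows a great deal about wind, rainfall and tides. What it announces is a warning level. The public adjusts many precautions to that one number, and the service, which wants those precautions to be right, chooses the number with this response in mind. Which scales can it credibly use, and how many levels can they have?

Bizzotto and Hancart (2025), henceforth BH, provide a model for this question. A sender and a receiver with common payoffs play a cheap talk game about a state $\theta\in\R^n$. The sender's equilibrium strategy must be a \textsl{score}: a real-valued function that skips no message as the state moves continuously. Their main characterization (BH, Proposition 3) assumes quadratic loss and has two conclusions. The receiver's actions lie on a line, and the score is equivalent to $h(\beta^\top\theta)$ for an increasing function $h$. It leaves open which functions $h$ arise for a typical prior, and what happens under other losses. We address both questions.

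In the quadratic model, $h$ almost never takes more than two values. Take any prior and multiply its density by a random function, as close to one and as smooth as we like. With probability one, every informative equilibrium score then amounts to announcing whether $\beta^\top\theta$ exceeds a threshold (Proposition~\ref{p:random}). The linear equilibria that BH find for normal states are therefore fragile. A small perturbation reduces the best equilibrium gain from communication to about $2/\pi$ of its value.

For general convex losses, we show that scores force single-peakedness: the equilibrium actions can be ordered so that no type of the sender strictly prefers two of them to one in between (Proposition~\ref{p:peak}). This separates the two conclusions of BH. Collinearity holds for all priors exactly when the loss is \textsl{straight}, a property shared by all smooth norms and all sums of powers above one (Proposition~\ref{p:collinear}). Linearity holds for all priors exactly when the loss is a function of a quadratic form (Proposition~\ref{p:linear}). Neither equivalence assumes smoothness, symmetry or strict convexity.

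The collapse to two actions also extends beyond quadratic loss. It occurs for generic priors under every straight, strictly quasiconvex loss, but it fails for some losses that grow exponentially (Proposition~\ref{p:generic}). For strictly quasiconvex losses we locate the dividing line, in terms of the shape of large indifference sets (Corollary~\ref{c:iff}). When $n\ge3$, this last characterization assumes that the loss has a smooth, nondegenerate minimum.

\subsection{Related Literature}

We use the model of BH, and our proof of single-peakedness extends their argument that indifference hyperplanes cannot cross. BH prove existence, and that commitment has value, for general convex losses. They remark that such losses would restrict scores in other ways, without identifying the restrictions. Lipnowski and Ravid (2026) allow messages of several dimensions and different quadratic losses for the two players, taking the receiver's strategy to be linear. J\"ager, Metzger and Riedel (2011) study finite languages without the intermediate value property. Levy and Razin (2004) show that influential communication is nongeneric when the conflict of interest is large. Here there is no conflict, and it is the third action that is nongeneric.

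Under quadratic loss, equilibrium action sets are self-consistent in the sense of Hastie and Stuetzle (1989) and Tarpey and Flury (1996). For norms, the intervals we define below are the Banach--Mazur hulls of approximation theory (see Alimov, 2013). The geometric step in Proposition~\ref{p:linear} is a version, for losses that need not be homogeneous, of the classical theorem that only Euclidean distances have flat bisectors (Mann, 1935; see He, Martini and Wu, 2013, on asymmetric distances). Our genericity proofs use the dimension-counting method of Sauer, Yorke and Casdagli (1991), and a packing argument of Dudley (1978) lets us dispense with regularity of the prior.

\section{Model}

\subsection{Setting}

\paragraph{States and Losses.} The sender's type is the state $\theta\in\R^n$, $n\ge2$. The receiver chooses $a\in\R^n$, and both players lose $c(a-\theta)$. A \textsl{loss} is a convex function $c:\R^n\to\R$ with $c(0)=0$ and $c(x)>0$ for $x\ne0$. It has compact sublevel sets and increases strictly along rays from the origin. It is \textsl{strictly quasiconvex} if it is constant on no segment. It is \textsl{quadratic} if $c(x)=x^\top\Phi x$ with $\Phi$ symmetric and positive definite.

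Let $w(\theta)=1+\|\theta\|^2+c(2\theta)+c(-2\theta)$. A \textsl{prior} is a probability density $f$ with full support and $\int wf<\infty$. These are the assumptions of BH, except that we do not normalize the mean.

\paragraph{Scores.} A \textsl{score} is a non-constant measurable function $s:\R^n\to\R$ with the intermediate value property (IVP): whenever $s(\theta)<m<s(\theta')$ and $m\in s(\R^n)$, every continuous path from $\theta$ to $\theta'$ meets $s^{-1}(m)$.

\paragraph{Equilibrium.} A perfect Bayesian equilibrium (PBE) consists of measurable pure strategies $\mu$ for the sender and $\alpha$ for the receiver. Every type sends an optimal message, and $\alpha(m)$ minimizes the conditional expected loss after almost every $m$.\footnote{Posteriors are determined only up to a null set of messages. On that set the receiver can be given a belief concentrated at $\alpha(m)$.} The \textsl{outcome} is $g=\alpha\circ\mu$ and the \textsl{action set} is $A=g(\R^n)$. We disregard babbling, so $A$ has at least two elements.

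An \textsl{equilibrium score} is a score, together with a receiver strategy, that forms a PBE. It is \textsl{binary} if $A$ has two elements. A binary equilibrium score always exists: BH prove their Proposition 1 by constructing one from an ex-ante optimal pair of actions. Two equilibrium scores are \textsl{equivalent} if their outcomes agree almost surely.\footnote{BH state their Proposition 3 in terms of equal payoffs. Their proof gives equivalence in our sense.}

A type in the closure of $A$ can obtain an arbitrarily small loss, so her optimal message gives her a loss of zero. Hence $A$ is closed and $g(a)=a$ on $A$. In particular, an equilibrium score is injective on $A$.

\subsection{Three Classes of Losses}\label{s:classes}

The \textsl{interval} between two actions consists of the actions that no type ranks strictly below both:
\[
I(a,a')=\bigl\{b:\ c(b-\theta)\le\max\{c(a-\theta),c(a'-\theta)\}\ \text{ for all }\theta\bigr\}.
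\]
It is the intersection of all translates of sublevel sets of $c$ that contain $a$ and $a'$. It is therefore compact and convex, and it contains the segment $[a,a']$. The types $a$ and $a'$ show that it contains no other point of the line through $a$ and $a'$, and that $I(a,a)=\{a\}$.

\begin{definition}
A loss is \emph{elliptical} if it is a function of $x^\top\Phi x$ for some positive definite $\Phi$. It is \emph{straight} if $I(a,a')=[a,a']$ for all $a,a'$. It is \emph{thin} if every interval has empty interior.
\end{definition}

Straight losses are thin, and the two notions coincide when $n=2$. To check them, one can look at distant types whose preferences are nearly linear. Call a unit vector $\xi$ a \textsl{limit normal} if there are translates $K_j$ of sublevel sets such that each $x$ with $\xi^\top x<0$ is eventually inside $K_j$ and each $x$ with $\xi^\top x>0$ is eventually outside. Let $E$ be the closure of the set of limit normals.

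\begin{lemma}\label{l:test}
If $E$ is the whole unit sphere, then $c$ is straight. The loss is thin if and only if $E$ cannot be covered by two open hemispheres. If it is not thin, then $\{(a,b,a'):b\in I(a,a')\}$ has nonempty interior.
\end{lemma}

The following examples, verified in Appendix~\ref{a:classes}, show how the classes are nested.
\begin{itemize}
\item Suppose the sublevel sets of $c$ are dilates of one convex body with a $C^1$ boundary. Then $c$ is straight. This covers elliptical losses and $\ell_p$ norms with $1<p<\infty$.
\item The loss $\sum_i|x_i|^{p_i}$, with all $p_i>1$, is straight.
\item The loss $\cosh x_1-1+x_2^2+x_3^2$ on $\R^3$ is thin but not straight.
\item The loss $\sum_i(\cosh x_i-1)$ is not thin.
\end{itemize}

\section{Illustration with Three Actions}\label{s:ill}

Let $n=2$. Suppose the messages $1,2,3$ induce the non-collinear actions
\[
a^1=(-1,-1),\qquad a^2=(\delta,-\delta),\qquad a^3=(1,1),
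\]
where $0<\delta\le\log\cosh1$.

Under the quartic loss $x_1^4+x_2^4$, the type $(-t,t)$ loses $2t^4+12t^2+2$ from either outer action and $2(t+\delta)^4$ from the middle one. For large $t$ she likes the middle action least. Near such a type the message jumps from $1$ to $3$, so the sender's best reply is not a score.

Under the loss $\cosh x_1+\cosh x_2-2$ there is no such type, because
\begin{equation}\label{e:cosh}
c(a^2-\theta)\le e^{\delta}(\cosh\theta_1+\cosh\theta_2)-2\le\tfrac12c(a^1-\theta)+\tfrac12c(a^3-\theta).
\end{equation}
The sender's best reply is now a score, and a suitable prior makes the three actions optimal for the receiver.

This difference also affects the number of actions. Three actions must satisfy six first-order conditions for the receiver. Under the second loss they have six degrees of freedom. Under the first they must be collinear, which leaves five, so we should expect no solution for a typical prior. The analysis makes this count rigorous and extends it to infinite action sets.

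\section{Analysis}

Section~\ref{s:peak} translates the IVP into a condition on actions. Section~\ref{s:shape} derives the shape of equilibrium scores, and Section~\ref{s:generic} counts their actions. Proofs are in the appendix.

\subsection{Single-Peaked Actions}\label{s:peak}

\begin{proposition}\label{p:peak}
\emph{(i)} For any loss, order the actions of an equilibrium score $s$ by $a\prec a'$ if $s(a)<s(a')$. Then
\begin{equation}\label{e:sp}
a\prec b\prec a'\quad\Longrightarrow\quad b\in I(a,a').\tag{SP}
\end{equation}
\emph{(ii)} Let $c$ be strictly quasiconvex. A PBE outcome $g$ is the outcome of an equilibrium score if and only if its action set has a linear order such that
\begin{equation}\label{e:ssp}
a\prec b\prec a'\ \text{ and }\ g(\theta)\ne b\quad\Longrightarrow\quad c(b-\theta)<\max\{c(a-\theta),c(a'-\theta)\}.\tag{SP$^*$}
\end{equation}
\end{proposition}

The types who strictly prefer $a$ to $b$ form a connected set, as do those who strictly prefer $a'$ to $b$. If the two sets met, the state could travel from $a$ to $a'$ without the sender ever inducing $b$. This argument uses only the sender's incentives, so part (i) holds whatever the receiver's preferences are.

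\subsection{Collinear Actions and Linear Scores}\label{s:shape}

\begin{proposition}\label{p:collinear}
The actions of every equilibrium score are collinear, for every prior, if and only if $c$ is straight. If $c$ is straight and strictly quasiconvex, every equilibrium score is equivalent to one with
\[
s(\theta)\in\arg\min_{t\in T}c(\bar a+tv-\theta),\qquad\alpha(m)=\bar a+mv,
\]
for some $\bar a\in\R^n$, $v\ne0$ and closed $T\subseteq\R$.
\end{proposition}

Such a score need not be linear. Let $c(x)=x_1^4+x_2^4+x_3^4$, let $\theta$ be standard normal, and let $\alpha(m)=(m,m,m)$. The sender's best reply $s(\theta)$ solves $\sum_i(m-\theta_i)^3=0$ and is continuous. By symmetry $\E[(m-\theta_i)^3\mid s=m]$ does not depend on $i$, so it is zero and $s$ is an equilibrium score. Its level set $\{\sum_i\theta_i^3=0\}$ is curved. The next result shows that linearity fails for every loss that is not elliptical.

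\begin{proposition}\label{p:linear}
The following are equivalent.
\begin{enumerate}
\item[\emph{(i)}] For every prior, every equilibrium score is equivalent to one of the form $h(\beta^\top\theta)$, with $\beta\neq0$ and $h$ nondecreasing.
\item[\emph{(ii)}] The loss is elliptical.
\end{enumerate}
\end{proposition}

Any two actions form an equilibrium for some prior. Statement (i) therefore requires the types indifferent between any two actions to form a hyperplane. We show that $c$ is then invariant under a reflection in every direction, which makes it elliptical.

\subsection{Generic Priors}\label{s:generic}

Let $\varphi_1,\varphi_2,\dots$ enumerate the functions $\cos(q^\top\theta)$ and $\sin(q^\top\theta)$ with $q\in\mathbb Q^n$. Fix any numbers $\epsilon_j>0$ with $\epsilon:=\sum_j\epsilon_j<1$, and draw $\omega_1,\omega_2,\dots$ independently and uniformly from $[-1,1]$. The \textsl{perturbation} of a density $f$ is the density
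\[
f_\omega\ \propto\ f\cdot\Bigl(1+\sum_j\epsilon_j\omega_j\varphi_j\Bigr).
\]
The factor in parentheses is within $\epsilon$ of one. It is real analytic if the $\epsilon_j$ decrease fast enough.

\begin{proposition}\label{p:random}
Let $c$ be quadratic and let $f$ be any prior. With probability one, every equilibrium score under $f_\omega$ is binary, and hence equivalent to a threshold score $\one\{\beta^\top\theta>t\}$.
\end{proposition}

A list of $N$ collinear actions has $2n-2+N$ degrees of freedom and must satisfy $Nn$ equations. The excess of equations is $(N-2)(n-1)$, which is positive as soon as $N\ge3$. An infinite action set either contains long runs of adjacent actions, to which a similar count applies, or is a whole line.

Call the reduction in expected loss relative to babbling the \textsl{gain} from communication.

\begin{corollary}\label{c:normal}
Let $c(x)=x^\top\Phi x$, let $f$ be the $N(0,\Sigma)$ density, and let $\lambda$ be the largest eigenvalue of $\Phi\Sigma$. The best equilibrium score has gain $\lambda$ under $f$. With probability one, the best equilibrium score under $f_\omega$ has gain $\frac2\pi\lambda+O(\epsilon)$.
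\end{corollary}

For general losses we use topological genericity. Let $\mathcal F$ be the complete metric space of all densities with $\int wf<\infty$, with distance $\int w|f-f'|$. The priors form a dense $G_\delta$ subset of $\mathcal F$. A property holds for \textsl{generic} priors if it fails only on a meager set, that is, a countable union of nowhere dense sets. We say that $c$ has a \textsl{nondegenerate minimum} if it is $C^2$ near the origin with a positive definite Hessian there.

\begin{proposition}\label{p:generic}
\emph{(i)} If $c$ is not thin, every prior in some nonempty open set admits an equilibrium score with three actions.

\emph{(ii)} Let $c$ be strictly quasiconvex. Suppose it is straight, or is thin and has a nondegenerate minimum. Then for generic priors every equilibrium score is binary.
\end{proposition}

Together with Lemma~\ref{l:test}, this gives a characterization.

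\begin{corollary}\label{c:iff}
Let $c$ be strictly quasiconvex, and suppose that $n=2$ or that $c$ has a nondegenerate minimum. Equilibrium scores are generically binary if and only if $E$ cannot be covered by two open hemispheres.
\end{corollary}

Strict quasiconvexity cannot be dropped from Proposition~\ref{p:generic}(ii). When a positive mass of types is indifferent, tie-breaking can supply the missing degrees of freedom. Appendix~\ref{a:ties} gives an example.

\section{Conclusion}

Three nested classes of losses govern simple communication. Elliptical losses make scores linear, straight losses make actions collinear, and thin losses, under the conditions of Corollary~\ref{c:iff}, make communication generically binary. We do not know whether that corollary needs a nondegenerate minimum when $n\ge3$. The assumption is used only to exclude a continuous curve of actions under a loss that is thin but not straight.

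The argument relies on the IVP holding at extreme states, however unlikely they are. Under quadratic loss, a scale with many levels must therefore rest on a special prior or on a departure from the model, such as a bounded state space, tolerance for rare jumps, or commitment.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alimov, A. R. (2013), `Monotone path-connectedness and solarity of Menger-connected sets', arXiv:1312.4338.
\item Bizzotto, J. and Hancart, N. (2025), `Simple communication', arXiv preprint, first posted September 2025. We cite the version with an $n$-dimensional state.
\item Debreu, G. (1964), `Continuity properties of Paretian utility', \emph{International Economic Review} 5, 285--293.
\item Dudley, R. M. (1978), `Central limit theorems for empirical measures', \emph{Annals of Probability} 6, 899--929.
\item Evans, L. C. and Gariepy, R. F. (1992), \emph{Measure Theory and Fine Properties of Functions}, CRC Press.
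\item Flury, B. (1990), `Principal points', \emph{Biometrika} 77, 33--41.
\item Hastie, T. and Stuetzle, W. (1989), `Principal curves', \emph{Journal of the American Statistical Association} 84, 502--516.
\item He, C., Martini, H. and Wu, S. (2013), `On bisectors for convex distance functions', \emph{Extracta Mathematicae} 28, 57--76.
\item J\"ager, G., Metzger, L. P. and Riedel, F. (2011), `Voronoi languages', \emph{Games and Economic Behavior} 73, 517--537.
\item Levy, G. and Razin, R. (2004), `Multidimensional cheap talk', working paper.
\item Lipnowski, E. and Ravid, D. (2026), `Communicating about endogenous issues', arXiv:2609.00380.
\item Mann, H. (1935), `Untersuchungen \"uber Wabenzellen bei allgemeiner Minkowskischer Metrik', \emph{Monatshefte f\"ur Mathematik und Physik} 42, 417--424.
\item Pollack, R. and Roy, M.-F. (1993), `On the number of cells defined by a set of polynomials', \emph{Comptes Rendus de l'Acad\'emie des Sciences} 316, 573--577.
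\item Rockafellar, R. T. (1970), \emph{Convex Analysis}, Princeton University Press.
\item Sauer, T., Yorke, J. A. and Casdagli, M. (1991), `Embedology', \emph{Journal of Statistical Physics} 65, 579--616.
\item Tarpey, T. and Flury, B. (1996), `Self-consistency: a fundamental concept in statistics', \emph{Statistical Science} 11, 229--243.
\end{list}}

\appendix
\setcounter{lemma}{0}\renewcommand{\thelemma}{A\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

\section{Proofs for Section~\ref{s:classes}}\label{a:classes}

We write $B(y,r)$ for the closed Euclidean ball with center $y$ and radius $r$.

\begin{proof}[Proof of Lemma~\ref{l:test}]
We first claim that
\begin{equation}\label{e:normal}
\xi^\top b\le\max\{\xi^\top a,\xi^\top a'\}\qquad\text{for all }\xi\in E,\ b\in I(a,a').
\end{equation}
By continuity we may take $\xi$ to be a limit normal. If the inequality fails, translate the three points so that $\xi^\top a,\xi^\top a'<0<\xi^\top b$. Some $K_j$ then contains $a$ and $a'$ but not $b$, a contradiction.

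If $E$ is the whole sphere, \eqref{e:normal} and separation give $I(a,a')=[a,a']$. If $b\ne a,a'$ is interior to $I(a,a')$, then \eqref{e:normal} is strict, so the open hemispheres in the directions $a-b$ and $a'-b$ cover $E$.

Conversely, suppose two open hemispheres cover $E$. By compactness there are vectors $p\ne q$ and $\eta>0$ such that
\begin{equation}\label{e:cover}
\max\{\xi^\top p,\xi^\top q\}>2\eta
\end{equation}
on $E$. Call a unit vector $\xi$ an \textsl{$r$-normal} if some translate of a sublevel set contains a ball $B(y,r)$ and has $y+r\xi$ on its boundary. That translate lies in $\{x:\xi^\top x\le\xi^\top y+r\}$. Moving the contact points to the origin shows that a limit of $r_j$-normals with $r_j\to\infty$ is a limit normal. We can thus fix $r$ such that \eqref{e:cover} holds for all $r$-normals.

Let $p',q'$ be within $\min\{\eta,\|p-q\|/3\}$ of $p,q$. Choose $L\ge r/\eta$ so large that every sublevel set of diameter at least $L\|p-q\|/3$ contains a ball of radius $2r$. Let $K$ be a translate of a sublevel set that contains $Lp'$ and $Lq'$. The set $K'=\{y:B(y,r)\subseteq K\}$ is compact and convex with nonempty interior. Such a set is the intersection of its supporting half-spaces at the boundary points where the normal is unique (Rockafellar, 1970, Theorem 18.8). At such a point $y$, the ball $B(y,r)$ touches the boundary of $K$, and the resulting $r$-normal $\xi$ is the normal of $K'$ at $y$. Moreover
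\[
\xi^\top y+r\ge L\max\{\xi^\top p',\xi^\top q'\}\ge L\eta\ge r.
\]
So each of these half-spaces contains $0$, and $B(0,r)\subseteq K$. Hence $B(0,r)\subseteq I(Lp',Lq')$ for all such $p',q'$, which proves the remaining claims.
\end{proof}

\paragraph{The examples.} In the first, let $K$ be the body and $x$ a boundary point with outer normal $\xi$. The sets $j(K-x)$ show that $\xi$ is a limit normal.

In the second, take a unit $\xi$ with no zero coordinate and solve $\nabla c(x^j)=j\xi$. All coordinates of $x^j$ diverge, so $\nabla c(x^j+y)/j\to\xi$ locally uniformly in $y$. Thus $[c(x^j+y)-c(x^j)]/j\to\xi^\top y$, and $\xi$ is a limit normal.

In the third, the same computation with $x^j=j\xi/2$ shows that $E$ contains the great circle $\{\xi_1=0\}$, which two open hemispheres cannot cover. Averaging as in \eqref{e:cosh} puts $(\delta,0,0)$ in the interval between $\pm(1,1,0)$ when $|\delta|\le\log\cosh1$.

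In the fourth, averaging shows that the interval between $\pm(1,\dots,1)$ contains every $b$ with $\max_i|b_i|\le\log\cosh1$.

\section{Proof of Proposition~\ref{p:peak}}

For $a$ in a bounded set, convexity gives $c(a-\theta)\le\frac12c(2a)+\frac12c(-2\theta)\le Cw(\theta)$. The gradient $\nabla c$ exists almost everywhere and $\|\nabla c(x)\|\le\max_{\|e\|=1}c(x+e)$, so also $\|\nabla c(a-\theta)\|\le Cw(\theta)$. These bounds justify the limits and derivatives taken under integrals below. In a PBE, the receiver's optimality implies
\begin{equation}\label{e:ob}
\int\psi(g(\theta))\bigl[c(g(\theta)+e-\theta)-c(g(\theta)-\theta)\bigr]f(\theta)\,d\theta\ge0
\end{equation}
for all $e\in\R^n$ and all bounded measurable $\psi\ge0$ with bounded support. In particular,
\begin{equation}\label{e:foc}
\int_{\{g=a\}}\nabla c(a-\theta)f(\theta)\,d\theta=0\qquad\text{for all }a\in A.
\end{equation}
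When there are finitely many actions and one message for each, \eqref{e:foc} is also sufficient for the receiver's optimality.

For $a\ne b$, let $D(a,b)=\{\theta:c(a-\theta)<c(b-\theta)\}$. This set is open and contains $a$. Note that $b\in I(a,a')$ if and only if $D(a,b)\cap D(a',b)=\emptyset$.

\begin{lemma}\label{l:dom}
The set $D(a,b)$ is path-connected and meets every line parallel to $a-b$ in an open half-line pointing in the direction $a-b$. If $c$ is strictly quasiconvex, the endpoint of this half-line is the only type on the line who is indifferent between $a$ and $b$.
\end{lemma}

\begin{proof}
Let $v=b-a$ and $\phi(t)=c(a-\theta+tv)$. The type $\theta-tv$ is in $D(a,b)$ if and only if $\phi(t+1)-\phi(t)>0$. Since $\phi$ is convex and tends to infinity in both directions, this difference is continuous, nondecreasing, and takes both signs. This gives the half-line. If the difference vanished at $t$ and at some $t'\in(t,t+1)$, strict quasiconvexity would give both $\phi(t')<\phi(t+1)$ and $\phi(t+1)<\phi(t')$.

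Given two points of $D(a,b)$, translate the segment between them by $-tv$. By compactness it lies in $D(a,b)$ for large $t$, and its endpoints stay in $D(a,b)$ along the way. This gives a path between the two points.
\end{proof}

Two actions in an ordered action set are \textsl{adjacent} if no action lies strictly between them. A \textsl{run} is an increasing sequence of successively adjacent actions. The action set is a \textsl{curve} if it has no adjacent pair.

\begin{lemma}\label{l:order}
Let the action set $A$ of a PBE have a linear order satisfying \eqref{e:sp}.
\begin{enumerate}
\item[\emph{(a)}] The sets $\{a\prec b\}$ and $\{a\succ b\}$ are open in $A$, and order intervals $\{b:a\preceq b\preceq a'\}$ are compact.
\item[\emph{(b)}] An action is a limit of higher actions if and only if it is a limit of lower actions.
\item[\emph{(c)}] The set $A$ is finite, or contains runs of every length, or is a curve. A curve is unbounded, has no least or greatest element, and has connected order intervals.
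\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a\prec b\preceq a'$, then \eqref{e:sp} for the type $a$ gives $c(a'-a)\ge c(b-a)>0$. So all actions near $a$ are below $b$. The other case is symmetric. Order intervals are thus closed, and they are bounded because they lie in $I(a,a')$. It also follows that every nonempty compact subset of $A$ has a least and a greatest element.

(b) Suppose $a^j\to a$ with $a^j\succ a$, but $a$ is not a limit of lower actions. Pass to a subsequence with $(a^j-a)/\|a^j-a\|\to u$. Let $q(\theta)=u^\top\nabla c(a-\theta)$, which is defined almost everywhere. The sender's optimality gives $q\ge0$ on $\{g=a\}$.

A type with $q(\theta)>0$ strictly prefers $a$ to $a^j$ for large $j$. Any $a'\succ a$ satisfies $a\prec a^j\prec a'$ for large $j$, so by \eqref{e:sp} she strictly prefers $a$ to $a'$. If she is close to $a$, she also strictly prefers $a$ to all lower actions, and so $g(\theta)=a$. By convexity, $\delta q(\theta)\ge c(a-\theta)-c(a-\theta-\delta u)$ for $\delta>0$, and the right side is positive near $\theta=a-\delta u$. Taking $\delta$ small, we find that $q>0$ on a subset of $\{g=a\}$ of positive probability. This contradicts \eqref{e:foc}. The converse is symmetric.

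(c) An isolated action $a$ that is not the greatest has an immediate successor, namely the least element of a compact set $\{b:a\prec b\preceq a'\}$. The same holds for predecessors. By (a) and (b), both members of an adjacent pair are isolated. An adjacent pair can therefore be extended in both directions, either indefinitely or until it exhausts $A$.

In a curve, a greatest element would be isolated by (b) and would have an immediate predecessor. So there is none, and likewise no least element. Hence the closed set $A$ is not compact. Finally, suppose an order interval splits into disjoint nonempty compact sets $X$ and $Y$, with its least element in $X$. Then the least element of $Y$ is adjacent to the greatest element of $X$ below it, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:peak}]
Let $s$ be an equilibrium score and $a\prec b\prec a'$. No type in $D(a,b)\cup D(a',b)$ sends the message $s(b)$. If the two sets met, Lemma~\ref{l:dom} would give a path from $a$ to $a'$ in their union, contrary to the IVP. This proves (i).

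Let $c$ be strictly quasiconvex. If a type $\theta$ violated \eqref{e:ssp}, she would not send $s(b)$, and $D(a,b)\cup\{\theta\}\cup D(a',b)$ would be path-connected by Lemma~\ref{l:dom}. This again contradicts the IVP.

Conversely, let a PBE outcome $g$ satisfy \eqref{e:ssp}. It satisfies \eqref{e:sp}, because $b$ is optimal for the types with $g(\theta)=b$. A linear order with open rays on a second countable space has a continuous real representation (Debreu, 1964). Let $\tau:A\to\R$ be any such representation. Put $s=\tau\circ g$, and let the receiver answer $\tau(a)$ with $a$. The outcome is unchanged, and pooling messages that induce the same action preserves the receiver's optimality. It remains to check the IVP.

Fix $b\in A$, and let $L=\{g\prec b\}$ and $H=\{g\succ b\}$. Suppose $\theta\in L$ is the limit of types $\theta^j\in H$. The actions $g(\theta^j)$ are bounded, so a subsequence converges to some $a'\succeq b$ that is optimal for $\theta$. By \eqref{e:ssp}, no action lies strictly between the two optimal actions $g(\theta)$ and $a'$. Hence $a'=b$, and $b$ is a limit of higher actions that has an immediate predecessor. This contradicts Lemma~\ref{l:order}. So $L$ is disjoint from the closure of $H$, and symmetrically. A path from $L$ to $H$ must therefore meet $\{g=b\}$.
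\end{proof}

\section{Proofs of Propositions~\ref{p:collinear} and~\ref{p:linear}}

\begin{lemma}\label{l:prior}
Let $a^1,\dots,a^N$ be distinct, and let the measurable map $g$ assign to each type an optimal action among them. Then \eqref{e:foc} holds for some everywhere positive prior.
\end{lemma}

\begin{proof}
Take a ball $U_i$ around $a^i$ on which $g=a^i$. As $\chi$ ranges over bounded nonnegative functions supported in $U_i$, the vectors $\int\nabla c(a^i-\theta)\chi(\theta)\,d\theta$ form a convex cone. If the cone were not $\R^n$, some $u\ne0$ would satisfy $u^\top\nabla c\ge0$ almost everywhere near $0$. Then $c(-\delta u)\le c(0)$ for small $\delta>0$, which is false. So we can start from any positive prior, add one such $\chi$ for each $i$ to cancel the integral in \eqref{e:foc}, and normalize.
\end{proof}

For distinct $a^1,a^2,a^3$ with $a^2\in I(a^1,a^3)$, define
\begin{equation}\label{e:three}
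s=1\text{ on }D(a^1,a^2),\qquad s=3\text{ on }D(a^3,a^2),\qquad s=2\text{ elsewhere}.
\end{equation}
The first two sets are open and disjoint. Hence $s$ is a score, and it is a best reply to $\alpha(i)=a^i$.

\begin{proof}[Proof of Proposition~\ref{p:collinear}]
If $c$ is straight, \eqref{e:sp} says that any three actions are collinear and lie on their line in the order $\prec$. Thus $A=\{\bar a+tv:t\in T\}$, where $T$ is closed and $\prec$ is the order of $T$. If $c$ is also strictly quasiconvex, take $\tau(\bar a+tv)=t$ in the proof of Proposition~\ref{p:peak}(ii).

If $c$ is not straight, take $a^2\in I(a^1,a^3)\setminus[a^1,a^3]$. These three points are not collinear. By Lemma~\ref{l:prior}, \eqref{e:three} is an equilibrium score for some prior.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:linear}]
An elliptical loss is straight and strictly quasiconvex. In Proposition~\ref{p:collinear}, normalize $v^\top\Phi v=1$ and $v^\top\Phi\bar a=0$, and let $\beta=\Phi v$. The optimal messages of $\theta$ are the points of $T$ nearest to $\beta^\top\theta$. Let $h(y)$ be the least point of $T$ nearest to $y$. Then $h$ is nondecreasing, so $h(\beta^\top\theta)$ is a score. It is a best reply, and it changes the outcome only on countably many hyperplanes. This proves that (ii) implies (i). Now assume (i).

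\textsl{Step 1: indifference hyperplanes.} Fix $a\ne b$. By Lemma~\ref{l:prior}, inducing $a$ on $D(a,b)$ and $b$ elsewhere is the outcome of an equilibrium score for a positive prior. By (i), $D(a,b)$ equals a set $\{\beta^\top\theta\in S\}$ up to Lebesgue measure zero. By Lemma~\ref{l:dom} and Fubini's theorem, $\beta^\top(a-b)\ne0$ and $S$ is a half-line up to a null set. So $D(a,b)$ agrees almost everywhere with an open half-space $H(a,b)$. Being open, it is contained in $H(a,b)$.

The half-spaces $H(a,b)$ and $H(b,a)$ are disjoint, and every type in the closed slab between them is indifferent. The line through $a$ and $b$ crosses this slab. It contains only one indifferent type, since $c$ increases strictly along rays. The slab is therefore a hyperplane $P(a,b)$ through that type.

Fix $v\ne0$. For $t,t'>0$, convexity makes $D(-tv,0)$ and $D(t'v,0)$ disjoint, so $P(-tv,0)$ and $P(t'v,0)$ are parallel. By translation invariance, all the hyperplanes $P(pv,qv)$, $p\neq q$, are parallel to a single linear hyperplane $Y_v$, and $v\notin Y_v$. If $c(pv)=c(qv)$, then $P(pv,qv)$ contains $0$ and equals $Y_v$. Thus
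\begin{equation}\label{e:reflect}
c(pv)=c(qv)\quad\Longrightarrow\quad c(y+pv)=c(y+qv)\ \text{ for all }y\in Y_v.
\end{equation}
There are such pairs $p<0<q$ arbitrarily close to $0$, and the convex function $t\mapsto c(y+tv)$ has a minimizer in each $[p,q]$. Hence
\begin{equation}\label{e:project}
c(y)\le c(y+tv)\qquad\text{for all }y\in Y_v,\ t\in\R.
\end{equation}

\textsl{Step 2: the loss is even.} Fix a two-dimensional subspace $W$ and $r>0$. Let $\sigma(\xi)=\max_{x\in K}\xi^\top x$ for $\xi\in W$, where $K=\{x\in W:c(x)\le r\}$. Suppose $\sigma$ is differentiable at $\xi$ and at $-\xi$. Take a nonzero $v\in W$ orthogonal to $\xi$. By \eqref{e:project}, projection along $v$ onto the line $Y_v\cap W$ maps $K$ into itself, and it preserves $\xi^\top x$. So the unique maximizers $\nabla\sigma(\xi)$ and $\nabla\sigma(-\xi)$ lie on that line, and so does
\[
\frac{\nabla\sigma(\xi)}{\sigma(\xi)}+\frac{\nabla\sigma(-\xi)}{\sigma(-\xi)}.
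\]
This vector is also orthogonal to $\xi$, so it is zero. It is the gradient of $\log\sigma(\xi)-\log\sigma(-\xi)$. That function is odd and locally Lipschitz on the connected set $W\setminus\{0\}$, and its gradient vanishes almost everywhere. It is therefore zero, and $K=-K$. As $W$ and $r$ were arbitrary, $c$ is even.

\textsl{Step 3: the loss is elliptical.} By Step 2 and \eqref{e:reflect}, $c$ is invariant under the linear map $R_v$ that fixes $Y_v$ and sends $v$ to $-v$. The linear maps that preserve $c$ form a compact group. Averaging over this group gives an invariant inner product $x^\top\Phi x'$, for which $R_v$ is the orthogonal reflection along $v$. If $x\ne x'$ and $x^\top\Phi x=x'^\top\Phi x'$, then $R_{x-x'}$ sends $x$ to $x'$, so $c(x)=c(x')$.
\end{proof}

\section{Proofs of Proposition~\ref{p:random} and Corollary~\ref{c:normal}}\label{a:random}

Let $c$ be strictly quasiconvex. For a list $\mathbf a$ of distinct actions, define
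\[
V_i(\mathbf a)=\bigcap_{j\ne i}D(a^i,a^j),\qquad k^i_{\mathbf a}(\theta)=\nabla c(a^i-\theta)\,\one\{\theta\in V_i(\mathbf a)\}.
\]
A non-binary equilibrium score falls under one of three cases.
\begin{enumerate}
\item[(F)] The action set is a list $a^1\prec\dots\prec a^N$ with $N\ge3$, and $\int k^i_{\mathbf a}f=0$ for $i=1,\dots,N$.
\item[(R)] It contains a run $a^0\prec\dots\prec a^{N+1}$ with $N=3n$, and $\int k^i_{\mathbf a}f=0$ for $i=1,\dots,N$.
\item[(C)] It is a curve.
\end{enumerate}
This follows from Lemma~\ref{l:order}(c) and \eqref{e:foc}, once we know that $\{g=a^i\}$ and $V_i(\mathbf a)$ agree almost everywhere. They do, because ties between two actions are null by Lemma~\ref{l:dom}, and by \eqref{e:sp} a type who strictly prefers $a^i$ to its neighbors strictly prefers it to all other actions. In cases (F) and (R), write $k_{\mathbf a}=(k^1_{\mathbf a},\dots,k^N_{\mathbf a})$, a function with $Nn$ real components.

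\begin{lemma}\label{l:avoid}
Let $f$ be a density. Let $\mathcal K\subseteq L^1(f;\R^m)$ have $m$-dimensional Hausdorff measure zero, and suppose that the components of each $k\in\mathcal K$ are linearly independent in $L^1(f)$. Then, with probability one, $\int kf_\omega\ne0$ for all $k\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $X(k)=\int k\,(1+\sum_j\epsilon_j\omega_j\varphi_j)f$. The vectors $\int k\varphi_jf$ span $\R^m$. Indeed, if $y$ is orthogonal to all of them, the Fourier transform of $(y^\top k)f$ vanishes, and so $y=0$. We may thus split $\mathcal K$ into countably many parts, on each of which $m$ fixed indices $j$ give a determinant bounded away from zero. On one such part, conditioning on the other $\omega_j$ shows that the random vectors $X(k)$ have densities with a common bound.

Take a subset of this part with diameter $\delta$, and a point $k_0$ in it. If $X$ vanishes somewhere on the subset, then $\|X(k_0)\|\le2\delta$. This has probability at most $C\delta^m$. The part can be covered by such subsets with $\sum\delta^m$ arbitrarily small.
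\end{proof}

\begin{lemma}\label{l:pack}
Let $f$ be a prior. For $p\in\R^d$, let $k_p$ have components $q_i(p,\theta)\one\{\theta\in S_i(p)\}$, $i=1,\dots,m$. Suppose each $q_i$ is a polynomial that is affine in $\theta$, and membership in $S_i(p)$ is determined by the signs of finitely many polynomials in $(p,\theta)$. If $m>d$, then $\{k_p\}$ has $m$-dimensional Hausdorff measure zero in $L^1(f;\R^m)$.
\end{lemma}

\begin{proof}
It suffices to let $p$ range over a cube. Let $\nu$ be the probability measure with density proportional to $(1+\|\theta\|)f$. Then
\[
\|k_p-k_{p'}\|_{L^1(f)}\le C\|p-p'\|+C\nu\Bigl(\bigcup_iS_i(p)\triangle S_i(p')\Bigr).
\]
Draw $\theta$ from $\nu$ and $y$ uniformly from the cube. Record, as a function of $p$, the signs of the defining polynomials at $(p,\theta)$ and of the coordinates of $p-y$. If $k_p$ and $k_{p'}$ are at least $\delta$ apart, their records differ with probability at least $\kappa\delta$, for a constant $\kappa>0$.

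Suppose $Q\ge2$ of the functions $k_p$ are pairwise at least $\delta$ apart. Make $M=\lceil2\log Q/(\kappa\delta)\rceil$ independent draws. Since $\binom Q2e^{-\kappa\delta M}<1$, some realization gives all $Q$ parameters different records. Now $O(M)$ polynomials of bounded degree in $d$ variables realize $O(M^d)$ sign vectors, zero signs included (Pollack and Roy, 1993). Hence $Q\le CM^d$, which gives $Q=O(\delta^{-d-1/2})$. The family is thus covered by $O(\delta^{-d-1/2})$ balls of radius $\delta$, and $m\ge d+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:random}]
By Proposition~\ref{p:collinear}, the actions have the form $\bar a+tv$. We may normalize $v_l=1$ and $\bar a_l=0$ for one of the $n$ coordinates $l$, so the line has $2n-2$ parameters. In case (F), the functions $k_{\mathbf a}$ are as in Lemma~\ref{l:pack}, with $d=2n-2+N<Nn=m$. In case (R), the same holds with $d=5n<3n^2=m$. Their components are linearly independent in $L^1(f)$, because the sets $V_i(\mathbf a)$ are disjoint, open and nonempty, and a non-constant affine function vanishes only on a null set.

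In case (C), Lemma~\ref{l:order}(c) shows that $A$ is a whole line. As in the proof of Proposition~\ref{p:linear}, we can write $g(\theta)=\bar a+(\beta^\top\theta)v$, and the receiver's optimality gives $\E[\theta\mid\beta^\top\theta]=g(\theta)$. Take $e\ne0$ orthogonal to $v$, and let $r=e^\top\bar a$. The functions
\[
(e^\top\theta-r)\,\one\{i\le\beta^\top\theta<i+1\},\qquad i=1,\dots,2n+2,
\]
all have expectation zero. They are linearly independent, and they depend on the $2n+1$ parameters $(e,r,\beta)$.

We have obtained countably many families of functions, defined without reference to $\omega$. A non-binary equilibrium score under $f_\omega$ requires $\int kf_\omega=0$ for a member $k$ of one of them. By Lemmas~\ref{l:avoid} and~\ref{l:pack}, this has probability zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:normal}]
Under $f$, the best equilibrium score is the ex-ante best linear score, whose gain is $\lambda$ (BH, Proposition 4 and Corollary 1). Under $f_\omega$, all equilibrium scores are almost surely binary, and the ex-ante optimal pair of actions is attained by one of them. Since $f_\omega/f=1+O(\epsilon)$ uniformly, the minimal losses with one action and with two actions are within $O(\epsilon)$ of their values under $f$. For a normal vector and squared Euclidean loss, an optimal pair lies on a first principal axis, $\sqrt{2/\pi}$ standard deviations on either side of the mean (Flury, 1990). Applied to $\Phi^{1/2}\theta$, this gives the gain $2\lambda/\pi$.
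\end{proof}

\section{Proof of Proposition~\ref{p:generic}}

\begin{proof}[Proof of part \emph{(i)}]
By Lemma~\ref{l:test}, there is a product $\mathcal N$ of three disjoint closed balls on which $a^2\in I(a^1,a^3)$. Let $\mathbf a_0$ be its center and let
\[
\Lambda_f(\mathbf a)=\int\min_ic(a^i-\theta)f(\theta)\,d\theta.
\]
For the uniform distribution on the three points of $\mathbf a_0$, this expected loss is zero at $\mathbf a_0$ and positive on the boundary of $\mathcal N$. Approximating that distribution by priors shows that the set of priors with $\Lambda_f(\mathbf a_0)<\min_{\partial\mathcal N}\Lambda_f$ is nonempty. It is also open.

For such a prior, $\Lambda_f$ has a local minimizer $\mathbf a$ in the interior of $\mathcal N$. Define $s$ by \eqref{e:three}. The function $\tilde{\mathbf a}\mapsto\sum_i\int_{\{s=i\}}c(\tilde a^i-\theta)f$ is at least $\Lambda_f$ and equals it at $\mathbf a$. So $\mathbf a$ minimizes it locally, and by convexity globally. Thus $s$ is an equilibrium score.
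\end{proof}

From now on, $c$ satisfies the hypotheses of part (ii). That part follows from Lemmas~\ref{l:discrete} and~\ref{l:curve}, which exclude the three cases of Appendix~\ref{a:random}.

\begin{lemma}\label{l:lip}
If the density $f$ is bounded and has bounded support, then $\mathbf a\mapsto k^i_{\mathbf a}\in L^1(f;\R^n)$ is locally Lipschitz on lists of distinct actions.
\end{lemma}

\begin{proof}
The gradient of a convex function is locally bounded and locally of bounded variation (Evans and Gariepy, 1992, Section 6.3). Hence $a\mapsto\nabla c(a-\cdot)$ is locally Lipschitz into $L^1(f)$. A type in the support of $f$ that lies in $V_i(\mathbf a)\triangle V_i(\tilde{\mathbf a})$ satisfies $|c(a^i-\theta)-c(a^j-\theta)|\le C\|\mathbf a-\tilde{\mathbf a}\|$ for some $j\ne i$. So it suffices to show that
\[
Z=\{x\in B(0,R):|c(x+v)-c(x)|\le\delta\}
\]
has volume $O(\delta)$, uniformly for $v$ in a compact set not containing $0$.

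Let $\Delta(x)=c(x)+c(x+v)-2c(x+v/2)\ge0$. By strict quasiconvexity, $|c(x+v)-c(x)|+\Delta(x)>0$. By compactness this sum is at least some $2\eta>0$ for the $x$ and $v$ considered. So $\Delta\ge\eta$ on $Z$ when $\delta\le\eta$. Along a line, put $\phi(t)=c(x+tv)$. The set $Z$ meets the line in an interval, on which convexity gives
\[
\phi'(t+1)-\phi'(t)\ge2\Delta(x+tv)\ge2\eta
\]
almost everywhere. Since $|\phi(t+1)-\phi(t)|\le\delta$ there, the interval has length at most $\|v\|\delta/\eta$. Fubini's theorem completes the proof.
\end{proof}

\begin{lemma}\label{l:discrete}
The priors that admit an equilibrium score in case \emph{(F)} or \emph{(R)} form a meager set.
\end{lemma}

\begin{proof}
Since $c$ is thin, every interval lies in a hyperplane. In case (F), the list therefore belongs to the set $\{a^2\in I(a^1,a^3)\}$, which is Lebesgue-null in $\R^{Nn}$ by Fubini's theorem. In case (R), all $N+2$ actions lie in one hyperplane. Such lists form a set of dimension at most
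\[
n+(N+2)(n-1)=3n^2-2<Nn.
\]
Both sets of lists are closed. So the relevant lists of distinct actions are covered by countably many compact sets $\mathcal C$ of such lists, each with $Nn$-dimensional Hausdorff measure zero.

Fix $\mathcal C$, and let $\mathcal B=\{f\in\mathcal F:\int k_{\mathbf a}f=0\text{ for some }\mathbf a\in\mathcal C\}$. By Lemma~\ref{l:lip} and the bound $\|k_{\mathbf a}\|\le Cw$, the integral is jointly continuous in $(\mathbf a,f)$. So $\mathcal B$ is closed.

Consider the bounded densities that are positive on an open ball containing all actions from $\mathcal C$ and zero outside that ball. They are dense in $\mathcal F$. For such an $f$, the components of $k_{\mathbf a}$ are linearly independent in $L^1(f)$. Otherwise some $y\ne0$ would satisfy $y^\top\nabla c=0$ almost everywhere near $0$, and $c$ would vanish on a segment. By Lemmas~\ref{l:lip} and~\ref{l:avoid}, almost surely $f_\omega\notin\mathcal B$. Letting $\epsilon\to0$ shows that $\mathcal B$ has empty interior.
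\end{proof}

To treat curves we need limits of action sets. Say that nonempty closed sets $A_j$ \textsl{converge} to a closed set $A$ if their distance functions converge locally uniformly. By the Arzel\`a--Ascoli theorem, the closed sets that meet a given closed ball form a compact metrizable space. If $A_j\to A$ and $\theta^j\to\theta$, then optimal actions of $\theta^j$ in $A_j$ are bounded, and their cluster points are optimal for $\theta$ in $A$.

For any nonempty closed $A$, almost every type has a unique optimal action $g_A(\theta)$. To see this, note that $\min_{a\in A}c(a-\theta)$ is locally Lipschitz in $\theta$. Where it is differentiable, minus its gradient is a subgradient of $c$ at $a-\theta$ for every optimal $a$. Two points with the same value and a common subgradient would make $c$ constant on a segment.

\begin{lemma}\label{l:unique}
There is $\rho>0$ such that, if $A$ is a limit of curves and $\dist(z,A)\le\rho$, then the type $z$ has a unique optimal action $a$ in $A$. If $c$ is straight, $A$ is a line. Otherwise $c$ is differentiable at $a-z$.
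\end{lemma}

\begin{proof}
If $c$ is straight, curves and their limits are lines, and uniqueness follows from strict quasiconvexity. Otherwise $c$ has a nondegenerate minimum. Choose $r,M,\kappa>0$ such that the Hessian has eigenvalues in $[1/M,M]$ on $B(0,2r)$, and $\nabla c(B(0,r))\supseteq B(0,\kappa)$. For $\rho$ small, independently of $A$, every optimal action $a$ of $z$ satisfies $\|a-z\|\le r$ and $\|\nabla c(a-z)\|<\kappa/M^2$.

Suppose $a\ne a'$ are both optimal. Approximate them by pairs of actions on the converging curves. The order interval between such a pair is connected, so it contains a point at equal Euclidean distance from the two. By \eqref{e:sp}, these points have a cluster point $b\in A\cap I(a,a')$, with $\|b-a\|=\|b-a'\|$. In particular, $b$ is also optimal for $z$. Let $y=(a+a')/2$, $\ell=\|a-a'\|$ and $d=\|b-y\|$.

Choose $x\in B(0,r)$ with $\nabla c(x)=\kappa(b-y)/d$, or $x=0$ if $d=0$. This gradient is orthogonal to $a-a'$. So the type $y-x$ loses at most $c(x)+M\ell^2/8$ from $a$ or $a'$, and at least $c(x)+\kappa d$ from $b$. Since $b\in I(a,a')$, we get $d\le M\ell^2/(8\kappa)$. For the type $z$, the lower bound on the Hessian now gives
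\[
\frac{\ell^2}{8M}\le c(b-z)-c(y-z)\le\|\nabla c(b-z)\|\,d<\frac{\ell^2}{8M},
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l:curve}
The priors that admit an equilibrium score in case \emph{(C)} form a meager set.
\end{lemma}

\begin{proof}
For $z\in\mathbb Q^n$ and $l\in\mathbb N$, let $\mathcal A_{z,l}$ be the closure of the family of curves $A$, arising under any prior, with $1/l\le\dist(z,A)\le\rho$. This family is compact. Every curve belongs to some $\mathcal A_{z,l}$, because thinness and \eqref{e:sp} place it in a hyperplane. Curves are connected and unbounded, so no member of $\mathcal A_{z,l}$ has an isolated point.

Let $\mathcal B$ be the set of $f\in\mathcal F$ for which some $A\in\mathcal A_{z,l}$ satisfies \eqref{e:ob} with $g=g_A$, for all $e$ and all continuous $\psi\ge0$ with bounded support. By compactness and dominated convergence, $\mathcal B$ is closed. It suffices to show that its interior is empty.

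Suppose $f$ is an interior point. Let $\chi_j$ be the uniform density on $B(z,1/j)$. For some $\eta\in(0,1)$, all the densities $(1-\eta)f+\eta\chi_j$ belong to $\mathcal B$. Pass to a subsequence along which the associated sets converge to some $A\in\mathcal A_{z,l}$. Let $a\ne z$ be the unique optimal action of $z$ in $A$, and let $V=\{g_A=a\}$. Let $j\to\infty$ in \eqref{e:ob}, and then let $\psi$ decrease to the indicator of $\{a\}$. For every $e$ we obtain
\begin{equation}\label{e:atom}
(1-\eta)\int_V\bigl[c(a+e-\theta)-c(a-\theta)\bigr]f(\theta)\,d\theta+\eta\bigl[c(a+e-z)-c(a-z)\bigr]\ge0.
\end{equation}

We claim that $\int_Vf=0$. If $c$ is straight, $V$ meets each line parallel to $A$ in one point, and the claim follows. Otherwise take $a^j\in A\setminus\{a\}$ with $a^j\to a$ and $(a^j-a)/\|a^j-a\|\to u$. Optimality of $a$ gives $u^\top\nabla c(a-\theta)\ge0$ at $\theta=z$ and at almost every $\theta\in V$. Setting $e=-tu$ in \eqref{e:atom}, dividing by $t$ and letting $t\downarrow0$ therefore yields $\int_Vu^\top\nabla c(a-\theta)f=0$. By strict quasiconvexity, $u^\top\nabla c$ vanishes at no more than one point of each line parallel to $u$. This proves the claim.

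Now $e=z-a$ in \eqref{e:atom} gives $-\eta\,c(a-z)\ge0$, a contradiction.
\end{proof}

\section{The Role of Ties}\label{a:ties}

Let $n=2$, and let $c$ be the norm whose unit ball consists of the points within Euclidean distance one of the segment from $(-1,0)$ to $(1,0)$. The ball has a $C^1$ boundary, so $c$ is straight. The norm is $1$-Lipschitz and equals $|x_2|$ when $|x_1|\le|x_2|$. We show that an open set of priors admits an equilibrium score with three actions.

Consider actions $a^i=(t_i,y)$, $i=1,2,3$, with $|t_i-i|\le\frac14$ and $|y|\le\frac14$. Let $U_\pm$ be the open unit discs around $(2,\pm10)$. Types in $U_\pm$ are indifferent among the three actions, and for them $\nabla c(a^i-\theta)=(0,\mp1)$.

Put mass $\frac25$ at each of $(2,\pm10)$ and mass $\frac1{15}$ at each $(i,0)$. The expected value of $\min_ic(a^i-\theta)$ is then uniquely minimized at $t_i=i$, $y=0$. As in the proof of Proposition~\ref{p:generic}(i), there is a nonempty open set of priors for which the minimum over $(t_1,t_2,t_3,y)$ is interior and each of $U_\pm$ has probability above $\frac13$.

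Fix such a prior and a minimizer, and define $s$ by \eqref{e:three}. Let $G_i=\int_{\{s=i\}}\nabla c(a^i-\theta)f$. Minimality in $t_i$ makes the first coordinate of $G_i$ zero, and minimality in $y$ then gives $G_1+G_2+G_3=0$. All types in $U_\pm$ send message $2$, so $\|G_1\|+\|G_3\|<\frac13$. For $i=1,3$, reassign to message $i$ an open subset of $U_+$ or $U_-$ of probability $\|G_i\|$, choosing the disc that cancels $G_i$ and keeping the two subsets disjoint. The sum of the $G_i$ is unchanged, so all three now vanish. The sets of types sending $1$ and $3$ are still open and disjoint. The new strategy is therefore an equilibrium score with three actions.

\end{document}
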